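# Common Tangents of Two Intersecting Polygons in Expected Linear Time and Constant Workspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen and Walczak computed the common tangents of two disjoint simple polygons in linear time and constant workspace, and they asked whether disjointness is needed. We remove this hypothesis using randomization. Given any two simple polygons as read-only arrays, our algorithm finds an outer common tangent or reports that the convex hulls are nested. It is always correct, uses constant workspace, and takes expected linear time on every input. We also compute all outer common tangents, as well as the convex hull and the diameter of a simple polygon, deterministically in $O(n\log n)$ time and constant workspace. Listing all outer common tangents in order requires $\Omega(n\log n/\log\log n)$ time in this model.

## 1 Introduction

A common tangent of two polygons is a line that supports both of their convex hulls. It is *separating* if it has the polygons on opposite sides and *outer* otherwise. Two disjoint simple polygons have at most two outer common tangents. Intersecting polygons can have linearly many, and they have none when one convex hull lies in the interior of the other.

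We show how to find an outer common tangent of two arbitrary simple polygons with $n$ corners in total, or to decide that there is none, in expected $O(n)$ time and constant workspace. Both bounds are optimal. The expectation is over $O(\log\log n)$ random bits, which affect only the running time.

By *constant workspace* we mean a word RAM with read-only input, write-only output, and $O(1)$ writable words of $\Theta(\log n)$ bits. We use coordinates only to evaluate signs of polynomials of constant degree, in constant time each.

Abrahamsen [1] found the separating common tangents of two simple polygons in linear time and constant workspace. Abrahamsen and Walczak [2] did the same for the outer common tangents of *disjoint* polygons. They left open the case of intersecting polygons and the analogous question for the diameter of one polygon. The natural approach to both is through convex hulls. Gift wrapping computes the hull in constant workspace but may take quadratic time. Barba et al. [3] compute the hull of a simple polygon in $O(n^2\log n/2^s)$ time with $O(s)$ words for $s=o(\log n)$, in $O(n\log^2n)$ time with $O(\log n)$ words, and in linear time with $O(n^\varepsilon)$ words. Chan and Chen [6] gave a related trade-off for sorted points. We obtain $O(n\log n)$ time with $O(1)$ words. Our lower bound shows that the hull cannot be produced in order in linear time, so a linear-time tangent algorithm has to avoid doing so.

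Our algorithm produces two imperfect versions of the hull instead. One sweep rotates a direction clockwise and another rotates it counterclockwise. Each guesses an extreme corner for every direction, and **for every direction at least one of the two guesses is right**. This suffices, because each sequence of guesses can be tested against the other polygon in a single walk.

A sweep looks ahead at all distance scales by inspecting a sparse sample of short pieces of the polygon. When the sample indicates that the sweep has fallen behind, it examines a whole window exactly. It then skips a constant fraction of that window, which pays for the examination. Sampled pieces that contain true hull edges keep the two sweeps close to each other.

We use the algorithm of [2] as a subroutine. Keeping a little information at each level of a hierarchy of blocks is an idea from [3, 6]; here a level gets only a fraction of a word. Our two hull subroutines are versions of the kinetic tournament of Basch, Guibas, and Hershberger [4] and of Melkman's algorithm [7] that operate on blocks.

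Section 2 fixes the notation. Section 3 describes the sweep and states the theorems. Section 4 proves the upper bounds assuming two lemmas on time and workspace, which are proved in Section 5. Section 6 contains the lower bound, and Section 7 discusses what remains open.

## 2 Basic terminology and notation

Let $P_0$ and $P_1$ be simple polygons, each given by an array of its corners in cyclic order. As in the main theorems of [2], the corners are distinct and no three of them are collinear.

The *direction* $\theta$ is the vector $(-\cos\theta,\sin\theta)$, which turns clockwise as $\theta$ grows. The *height* of a point in direction $\theta$ is its inner product with this vector. Sets of corners are compared by their highest elements. A direction is *generic* if all corners have different heights. We write $\theta^+$ and $\theta^-$ for generic directions just after and just before $\theta$. For generic $\theta$, the highest corner of a set $X$ is $\operatorname{top}_X(\theta)$. A pair $(a,c)$ is a *hull edge* of $X$ with direction $\theta$ if $\operatorname{top}_X(\theta^-)=a\ne c=\operatorname{top}_X(\theta^+)$.

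We number the corners of a simple polygonal path consecutively and identify them with their numbers. An interval $W$ of integers also stands for the set of corners in it. It may extend beyond the path, and $|W|$ is its full length. A *$D$-block* is an interval $[iD,(i+1)D)$ with $i\in\mathbb Z$. The *cut* $x$ separates the corners $x-1$ and $x$, and it lies in an interval if both corners do. A hull edge $(a,c)$ is *forward* if $a<c$.

**Lemma 2.1.** *Let $I$ and $J$ be disjoint non-empty intervals of a simple path. Then $I\cup J$ has at most one hull edge from $I$ to $J$, called the bridge $\operatorname{br}(I,J)$. It can be found, or shown not to exist, in $O(|I|+|J|)$ time and constant workspace. The directions in which $J$ is higher than $I$ form the open arc from $\operatorname{br}(I,J)$ to $\operatorname{br}(J,I)$ or, if there are no bridges, the empty set or the full circle.*

*Proof.* By [2, Lemma 2.1, Theorem 3.2, and Section 6], two disjoint simple polygons have nested hulls or exactly two outer common tangents, one of each orientation, and these can be computed in linear time and constant workspace. Apply this to infinitesimal thickenings of the two subpaths. Specifically, replace each corner $q$ by $q\pm\varepsilon v_q$, where $v_q$ points to the left of the edges at $q$, and replace a one-corner path by an infinitesimal triangle. The new corners are computed on demand, with $\varepsilon$ symbolic. ∎

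We often use the following consequence: a hull edge of any superset of $I\cup J$ that goes from $I$ to $J$ equals $\operatorname{br}(I,J)$.

**Observation 2.2.** *The forward hull edges of an interval are consecutive on its hull and form a chain from the smallest hull corner to the largest.*

Indeed, by Lemma 2.1, the hull crosses each cut at most once in each sense.

The *upper chain* of a polygon is its clockwise subpath from its top corner in direction $0^+$ to its top corner in direction $\pi^-$. Hull corners occur in the same cyclic order on a simple polygon and on its hull. Hence the top corner $t(\sigma)$ of the polygon lies on the upper chain and is non-decreasing for generic $\sigma\in(0,\pi)$.

## 3 Algorithms

We describe the *forward sweep* of an upper chain with $m$ corners. We assume that $m$ exceeds a sufficiently large constant, as shorter chains can be handled by brute force. Let $B$ be a power of two and $p$ a prime such that
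$$\log^2m\le B<2\log^2m,\qquad B^6\le p<2B^6,$$
and let $z_j=B^j$. A *scale* is a power of two $D$ with $z_8\le D\le m$. Its *level* is the integer $j$ with $z_{j+8}\le D<z_{j+9}$. The largest level is $L=O(\log m/\log B)$.

The sweep maintains a direction $\varphi$ and a corner $f$, called the *pointer*. Neither ever decreases.

**Samples.** For $0\le j\le L+1$, a *level-$j$ cut* is a cut $x$ divisible by $z_j$. Let
$$e_j(x)=\operatorname{br}\bigl([x-z_{j+1},x),\,[x,x+z_{j+1})\bigr).$$
The *direction* $\theta_j(x)$ of the cut is that of $e_j(x)$. It is undefined if the bridge does not exist or its direction is outside $(0,\pi)$.

Choose a uniformly random polynomial $h$ of degree less than $100$ over $\mathbb F_p$. The level-$j$ cut $iz_j$ is a *sample* if $i\equiv h(\lfloor i/p\rfloor)\pmod p$. Thus the cuts of each level form groups of $p$, with one sample per full group.

A level-$j$ sample is *watched* if it lies in the union of the $z_{j+10}$-block of $f$ and the two adjacent ones. For a scale $D$ of level $j$, a $D$-block is *late* if at most half of the level-$(j+1)$ samples in it have a direction greater than $\varphi$.

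**Windows.** To *open a window* of scale $D$ is to select the union $W$ of the $D$-block of $f$ and the next 31 $D$-blocks. The window has the level $j$ of $D$ and replaces any open window of that level. It is closed when $f$ leaves it. Its *coarse edges* are the hull edges of $W$ that join different $z_j$-blocks.

A scale $D$ is *served* if the open window of its level contains the 15 $D$-blocks following that of $f$. Windows are opened at moments called *stops*. At a stop, $D$ is *demanded* if at least one of the following holds:

- (D1) one of the five $D$-blocks following that of $f$ is late;
- (D2) this is the first stop, or $f$ has grown by at least $D$ since the previous stop;
- (D3) $D=z_8$.

**Gaps.** Let $W$ be a level-$j$ window opened at direction $\varphi_0$. A level-$j$ cut $x$ is *good* for $W$ if $[x-z_{j+1},x+z_{j+1})\subseteq W$, the direction $\theta_j(x)$ is defined, and $e_j(x)$ is a hull edge of $W$. The directions of the good samples divide $(\varphi_0,\pi)$ into open intervals called *gaps*. A gap is *ordinary* if all of the following hold:

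- it is neither the first nor the last gap;
- it equals $(\theta_j(x),\theta_j(x'))$ for good samples with $x<x'\le x+z_{j+7}$;
- its closure contains no direction of a sample of level $j+1$ or $j+2$ lying in $W$.

The other gaps are *critical*.

**Algorithm 1.** Start with $\varphi=0$, with $f$ at the first corner, and with no open window.

1. *Settle.* While some open window $W$, of level $j$, has $a=\operatorname{top}_W(\varphi^+)$ outside the $z_j$-block of $f$: if $a>f$, move $f$ to the start of the $z_j$-block of $a$; otherwise, move $f$ to the first corner after $W$.
2. *Stop.* At each level having a scale that is demanded but not served, open a window of the largest such scale. If any window was opened, go to step 1.
3. *Mark.* For each $j$ such that $\varphi^+$ lies in a critical gap of the open level-$j$ window, mark the $z_j$-block of $f$.
4. *Rotate.* Let $\psi$ be the least direction in $(\varphi,\pi)$ of a watched sample or of a coarse edge of an open window, or $\pi$ if there is none. For the generic directions $\sigma\in(\varphi,\psi)$, report $\operatorname{top}_Y(\sigma)$, where $Y$ is the largest marked block containing $f$, or $\{f\}$ if there is none. Set $\varphi\gets\psi$, and terminate if $\varphi=\pi$.
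5. *Synchronize.* For each sample $x$, of any level $j$, that was watched in step 4 and has $\theta_j(x)=\varphi$, advance $f$ until it is at least as high as $e_j(x)$ in direction $\varphi$. Go to step 1.

The output is a sequence of consecutive intervals of directions, each with a corner. The *backward sweep* is the mirror image of Algorithm 1 and uses the same blocks and samples. Its direction decreases from $\pi$ to $0$, and its pointer $g$ decreases from the last corner.

The two sweeps give our main result.

**Theorem 3.1.** *Given two simple polygons with $n$ corners in total, which may intersect, one can find an outer common tangent of each orientation, or report that the convex hulls are nested, in expected $O(n)$ time and constant workspace. The answer is always correct.*

Since [1] handles separating tangents, all four cases of the common tangent problem considered in [2] can be solved within these bounds for arbitrary simple polygons. The next two theorems concern listing all the tangents.

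**Theorem 3.2.** *The convex hull and the diameter of a simple polygon, and all outer common tangents of two simple polygons in order of direction, can be computed deterministically in $O(n\log n)$ time and constant workspace.*

**Theorem 3.3.** *Let $\log n\le S\le n$. Every always-correct algorithm with $S$ bits of workspace that lists the outer common tangents of two simple polygons in order of direction takes expected time $\Omega(n\log n/\log S)$ on some input with $O(n)$ corners.*

## 4 Correctness of the algorithms

In this section, we show that the two sweeps together find every top corner, and we deduce Theorems 3.1 and 3.2. Every statement about the forward sweep has a mirror image for the backward sweep.

**Lemma 4.1.** *Algorithm 1 maintains $f\le t(\varphi^+)$. After step 1, if an open level-$j$ window contains $t(\varphi^+)$, then $f$ and $t(\varphi^+)$ lie in the same $z_j$-block.*

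*Proof.* Step 5 cannot pass $t(\varphi^+)$, which has maximum height in direction $\varphi$. In step 1, the window $W$ contains $f$, so $t(\varphi^+)$ either equals $\operatorname{top}_W(\varphi^+)$ or lies after $W$. Both moves therefore preserve the inequality. The second statement is the termination condition of step 1. ∎

Note also that a window is only ever replaced by one that reaches further.

**Lemma 4.2.** *For every choice of $h$ and every generic $\sigma\in(0,\pi)$, at least one sweep reports $t(\sigma)$ for $\sigma$.*

*Proof.* Suppose neither does. Let $t=t(\sigma)$, and let $f\le t\le g$ be the pointers when $\sigma$ is reported. At that time, all windows are settled and all demanded scales are served. By symmetry, assume $g-t\ge t-f$. Write $g(\lambda^-)$ for the backward pointer when $\lambda^-$ is reported.

Call a level-$j$ sample $x$ an *anchor of level $j$* if
$$t<x\le t+z_{j+7},\qquad \theta_j(x)>\sigma,\qquad g(\theta_j(x)^-)\le t+2z_{j+7}.$$
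Such an anchor implies $g-t\le2z_{j+7}$. We will construct anchors of decreasing levels until this is impossible.

Suppose that, at $\sigma$, a level-$j$ window of either sweep contains $t$. Then $\sigma$ lies in an ordinary gap of that window, as otherwise the $z_j$-block of $t$ would be marked and $t$ would be reported. By Observation 2.2, the good samples bounding the gap satisfy
$$x\le t<x'\le t+z_{j+7},\qquad \theta_j(x)<\sigma<\theta_j(x').\tag{1}$$

*Claim A. If the backward level-$j$ window at $\sigma$ contains $t$, then there is an anchor of level $j$.*

The gap is not the first one, so the window was already open at direction $\theta_j(x')$. Step 1 then put the pointer in the $z_j$-block of the first end of $e_j(x')$, which precedes the cut $x'$. Hence $x'$ is an anchor.

*Claim B. Let $y$ be a sample of level $j+1$ or $j+2$ with direction $\lambda>\sigma$. If the forward level-$j$ window $W$ at $\sigma$ contains $t$, $y$, and $g(\lambda^-)$, then there is an anchor of level $j$.*

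The gap in (1) is ordinary, so $\sigma<\theta_j(x')<\lambda$. From $\lambda^-$ down to $\sigma$, the backward pointer stays in $[t,g(\lambda^-)]\subseteq W$. As $|W|\le z_{j+10}$, the backward sweep watches $x'$ throughout. At direction $\theta_j(x')$, its step 5 thus moves the pointer to a corner of $W$ at least as high as $e_j(x')$. Since $e_j(x')$ is a hull edge of $W$, that corner is one of its ends. It is smaller than $x'+z_{j+1}\le t+2z_{j+7}$, so $x'$ is an anchor.

We now choose the scales. The backward level-$0$ window does not contain $t$, since otherwise $g=t$ and $t$ would be reported. By (D3), we have $g-t>15z_8$. So there is a scale $D_1$, of some level $j_1$, with
$$2D_1\le g-t<4D_1.$$
For a scale $D\ge D_1$, let $K(D)$ be the $D$-block following that of $t$.

The block $K(D_1)$ is one of the five blocks preceding that of $g$. If it were late for the backward sweep at $\sigma$, then the backward level-$j_1$ window would contain $t$, giving $g-t<z_{j_1}$, which is false. Hence more than half of its samples have directions smaller than $\sigma$, and it is late for the forward sweep.

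Let $D_2$ be the largest scale such that $K(D)$ is late for the forward sweep at $\sigma$ for all scales $D\in[D_1,D_2]$. Let $j_2$ be its level. Since $t-f<4D_1$, all these scales are demanded by (D1). Therefore
$$\text{for each scale }D\in[D_1,D_2],\text{ the forward window of its level contains }[t,t+11D].\tag{2}$$

We show that there is an anchor of level $j_2$ or $j_2+1$. If $D_2$ is the largest scale, then the backward sweep opened a level-$j_2$ window containing the entire chain at its first stop, and Claim A applies.

Otherwise, let $D=2D_2$. More than half of the samples that determine lateness of $K(D)$ have directions greater than $\sigma$. Hence one of them, $y$, has a direction $\lambda>\sigma$ such that at least half of them have directions at least $\lambda$. Its level is $j_2+1$ or $j_2+2$. The block $K(D)$ is late for the backward sweep at all directions below $\lambda$. There are two cases.

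- If $g(\lambda^-)\le t+4D$, then (2) and Claim B give an anchor of level $j_2$.
- Otherwise, consider the first backward stop with the pointer at most $t+4D$. It occurs at a direction in $(\sigma,\lambda)$. If the pointer is at least $t+2D$, then $D$ is demanded by (D1), and if not, by (D2). From then until $\sigma$, the backward window of the level of $D$ contains $t$, and Claim A applies.

Finally, let $j_1\le j\le j_2$, and let $y$ be an anchor of level $j+1$. Some scale $D\in[D_1,D_2]$ has level $j$, and $D\ge z_{j+8}$. By (2), Claim B applies to $y$ and gives an anchor of level $j$. By induction, there is an anchor of level $j_1$. Thus $g-t\le2z_{j_1+7}<2D_1$, a contradiction. ∎

The next two lemmas are proved in Section 5. In the first, the bounds on bits refer to the state kept between consecutive outputs, apart from the position of $W$ and the value of $z$. A constant number of words of scratch space is also available.

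**Lemma 4.3.** *Let $W$ consist of $q\ge2$ consecutive $z$-blocks of a simple path with $m$ corners. The hull edges of $W$ that join different blocks and have directions in $(0,\pi)$ can be enumerated in order of direction*

*(a) in $O(|W|\log q)$ time, keeping $O(\log q)$ bits;*

*(b) in $O(|W|)$ time, keeping $O(\sqrt{\log m})$ bits, provided that $q=\log^{O(1)}m$.*

**Lemma 4.4.** *Algorithm 1 can be implemented in constant workspace and expected $O(m)$ time.*

*Proof of Theorem 3.1.* We first decide whether $P_1$ is higher than $P_0$ in some direction. Run the forward sweep on $P_1$, and process its output with a pointer $r$ that starts at the first corner of the upper chain of $P_0$. Whenever the reported corner is higher than $r$ in the current direction, advance $r$ until this is no longer so. Between such moments, rotate to the end of the current output interval or to the direction in which the reported corner overtakes $r$, whichever comes first. The work is linear in $n$ plus the length of the output.

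If the top corner of $P_0$ is higher than the reported corner, then $r$ does not pass that top corner. Otherwise, $r$ runs off the chain. So we find a direction in which a reported corner is higher than $P_0$ if there is one. Repeat this with the backward sweep, and then with the plane rotated by $\pi$. By Lemma 4.2, we find a generic direction $\beta$ in which $P_1$ is higher than $P_0$, unless $P_1$ lies in the hull of $P_0$. Likewise, we find a generic direction $\alpha$ in which $P_0$ is higher, unless $P_0$ lies in the hull of $P_1$.

Suppose both exist. By also testing $0^+$ and $\pi^+$, we may assume that the clockwise arc from $\alpha$ to $\beta$ has length at most $\pi$. Let $I_k$ be the clockwise subpath of $P_k$ from $\operatorname{top}_{P_k}(\alpha)$ to $\operatorname{top}_{P_k}(\beta)$. It contains the top corners for the whole arc.

Halve the longer of $I_0$ and $I_1$. The bridge from its first half to its second half is a hull edge of the polygon, with a direction $\theta$ in the arc. Scan $I_0$ and $I_1$ to see which polygon is higher in direction $\theta$; a tie would give three collinear corners. Replace $\alpha$ by $\theta^+$ if $P_0$ is higher, and $\beta$ by $\theta^-$ otherwise. Then update $I_0$ and $I_1$.

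A round takes $O(|I_0|+|I_1|)$ time and shrinks this sum by a constant factor. After $O(n)$ time, both subpaths are single corners. They have equal heights in some direction of the arc, so they span an outer common tangent. Exchanging $P_0$ and $P_1$ gives one of the opposite orientation. Lemma 4.4 gives the stated bounds. ∎

*Proof of Theorem 3.2.* Lemma 4.3(a) with $z=1$ lists the upper hull and, after a rotation, the lower hull. Edges with directions $0$ and $\pi$ are found by scans. Merging two such enumerations by direction lists the $O(n)$ pairs $(\operatorname{top}_{P_0}(\sigma),\operatorname{top}_{P_1}(\sigma))$ with their arcs. The outer common tangents occur where the two corners have equal heights. For $P_1=-P_0$, the same merge lists the antipodal pairs of $P_0$, and one of them realizes the diameter. ∎

## 5 Proofs of Lemmas 4.3 and 4.4

### 5.1 Enumerating hull edges

We need a priority queue that does not spend a full word on each key.

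**Lemma 5.1.** *Consider a $b$-ary hierarchy of blocks in which the blocks of height $i\in\{0,\dots,k\}$ have length $zb^i$, possibly clipped to a fixed interval. Suppose each height has at most one key, which is a bridge with direction in $(0,\pi)$ between two blocks of that height, and that these blocks can be named in constant time. Keeping $O((k+1)\log b)$ bits, we can find a key of least direction and its height in $O(zb^i+k)$ time after any change to the keys of heights at most $i$.*

*Proof.* Let $\mu_i$ be a least key among the heights greater than $i$, if there is one. We represent the two blocks of height $i$ that contain its ends. One bit tells whether $\mu_i$ is $\mu_{i+1}$ or the key of height $i+1$. Another $O(\log b)$ bits select a child of each of the two corresponding blocks of height $i+1$.

A change at heights at most $i$ does not affect the representation of $\mu_i$. Decode its blocks from the top in $O(k)$ time, and recover $\mu_i$ as their bridge. Then compute the keys of heights $i,i-1,\dots,0$, maintaining the minimum and rewriting the representation. The costs form a geometric series. ∎

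*Proof of Lemma 4.3(a).* Build an implicit balanced binary tree on the blocks. Let $\varphi$ be the last direction output, initially $0$, and let $A_i$ be the node of height $i$ containing $\operatorname{top}_W(\varphi^+)$. The key of height $i$ is the bridge from $A_i$ to its sibling, provided that its direction lies in $(\varphi,\pi)$.

The next edge to be output is one of the keys. Up to and including its direction, each $A_i$ contains a highest corner of $W$. Hence any key that is no later is a hull edge of $W$ between different blocks, and so it is that same edge. The next edge is thus the unique least key, and Lemma 5.1 finds it.

If it has height $i$, then only keys of heights at most $i$ change, at cost $O(z2^i+\log q)$. By Lemma 2.1, this happens at most once per node. Summing over the nodes gives $O(|W|\log q)$. We keep the current leaf, one bit per height indicating whether its key exists, and the queue. ∎

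*Proof of Lemma 4.3(b).* Let $b=\lceil\log^{1/3}m\rceil$. First consider $r\le b$ consecutive blocks of any common length $s$. In $O(rs)$ time, we compute the cyclic list of maximal arcs of directions on which a single block is highest. We store only the sequence of blocks, since the boundary between two arcs can be recomputed as a bridge in $O(s)$ time.

Insert the blocks in order. Let $U$ be the union of those already inserted, and let $K$ be the next one. By Lemma 2.1, $K$ is higher than $U$ on a single arc, possibly empty or full. Given one direction in that arc, we walk from it in both senses along the list, deleting the arcs that $K$ takes over entirely. Each arc visited costs $O(1)$ bridge computations. An insertion creates at most two arcs, so all the walks take $O(rs)$ time and the list has at most $2r$ arcs.

To find the starting direction, we use Melkman's observation [7]. The case that $U$ has at most two corners is trivial. Otherwise, let $v$ be the last corner of $U$ on its hull, with hull neighbors $y$ and $y'$. The subpath between $y$ and $y'$, together with the segments $yv$ and $vy'$, bounds a region that lies in the hull of $U$ and coincides with it near $v$. The path after $v$ cannot cross that subpath, so it can leave the region only through one of the two segments. Consequently, if $K$ is higher than $U$ anywhere, then it is higher than $v$ in the direction of one of the two hull edges at $v$. A scan of $K$ tests this. Both directions lie in the closure of the most recently inserted arc, so we know where the walk starts.

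After inserting a block that appears on the hull, we update $v$ by halving that block. Maintain an interval $J$ such that no later corner is on the hull, together with the non-empty arc on which $J$ is highest. Intersect this arc with the arc on which the second half of $J$ is higher than the first. The result is the set on which the second half is higher than all earlier corners, so it is again one arc. Keep the second half if this arc is non-empty, and the first half otherwise. After $O(s)$ time, we have $v$ and the two required directions.

For general $q$, arrange the blocks in a $b$-ary tree of constant depth. To process a node for a range of directions, compute the list for its children and trim it to the range. Then recurse on its arcs in order, outputting the bridges between them. The total length processed grows by a constant factor per depth. The ends of a range are recomputed from the lists above it, each $O(1)$ times. The time is thus $O(|W|)$, and we keep $O(1)$ lists of $O(b\log b)=O(\sqrt{\log m})$ bits. ∎

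### 5.2 Implementation of the sweep

Each open window runs two enumerations of its coarse edges. One follows $\varphi$, and the other stays ahead at the end of the current gap. They initially use Lemma 4.3(b). Let $M=\lceil\sqrt{\log m}\rceil$. Whenever more than $M$ open windows use this method, the one of lowest level permanently switches to Lemma 4.3(a), rerunning its enumerations up to their current positions. Such a window is called *slow*.

**Lemma 5.2.** *Algorithm 1 uses constant workspace and runs in time*
$$O\Bigl(m+\sum_{W\text{ opened}}|W|+\log\log m\sum_{W\text{ slow}}|W|+\log m\sum_{Y\text{ marked}}|Y|\Bigr).$$

*Proof.* *Samples.* There are $O(B^4)$ watched samples of level $j$, and evaluating all their bridges takes $O(z_{j+5})$ time. We do so initially, whenever $f$ enters a new $z_{j+6}$-block, and whenever $\varphi$ reaches the direction of one of them. This gives the next such direction, the bridges needed in step 5, and condition (D1) for the scales of level $j-1$. It happens $O(m/z_{j+6})$ times. The total over all levels is $O((L+2)m/B)=O(m)$.

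*Gaps.* Given a coarse edge of a level-$j$ window $W$, its indices tell in constant time whether it belongs to a good sample. There are $O(|W|/z_{j+6})$ gaps. To classify one, we evaluate the $O(B^2)$ samples of level $j+1$ and the $O(B)$ samples of level $j+2$ in $W$, in $O(z_{j+4})$ time. The total is $O(|W|)$. The enumerations take $O(|W|)$ time, or $O(|W|\log\log m)$ if $W$ is slow.

*The next direction.* Each level $j$ has at most two keys: its next sample bridge and its next coarse edge. Each is a bridge of two $z_j$-blocks within distance $O(z_{j+10})$ of $f$, so $O(\log B)$ bits name these blocks relative to $f$. We keep the keys of positive levels in two queues from Lemma 5.1. The two minima and the keys of level $0$ are stored explicitly. Changing a key of level $j\ge1$ costs $O(z_j+L)=O(z_j)$, and changing one of level $0$ costs $O(1)$. Keys with equal directions are extracted one at a time. A window has $O(|W|/z_j)$ coarse edges, so these costs are within the bounds above.

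*Marked blocks.* We remember only the largest marked block containing $f$ and run Lemma 4.3(a) on it with $z=1$. When $f$ leaves this block, it also leaves all smaller marked blocks. So no block is enumerated twice.

*Remaining work.* The scans in step 5 and the checks of (D2) cost no more than the distance traveled. A level $j$ needs attention in steps 1 and 3 only when its window or a key changes, or when $f$ enters a new $z_j$-block. Inspecting all levels up to $j$ in the first two cases is within the cost of the change. The last case occurs $\sum_jO(m/z_j)=O(m)$ times.

*Workspace.* Each level keeps $O(\log B)$ bits, including any slow enumerations. The fast enumerations keep $O(M\sqrt{\log m})$ bits together. The marked block and $h$ need $O(\log m)$ bits. Altogether this is $O(\log m)$ bits, packed into $O(1)$ words. ∎

### 5.3 The total length of windows and marked blocks

Consider any window $W$ that could be opened, of scale $D$ and level $j$. Associate with it the following sets, for each interval $A$ of directions:

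- the level-$j$ cuts that are good for $W$ and have directions in $A$;
- for each $D$-block of $W$, the level-$(j+1)$ cuts in that block that have directions in $A$.

There are $O(B^{18})$ distinct such sets, and they do not depend on $h$. Call $W$ *lucky* if each of these sets $Z$ with $|Z|\ge p\sqrt B$ contains at least $0.9|Z|/p$ samples. Let $\Lambda$ be the total length of the unlucky windows, whether opened or not.

**Lemma 5.3.** $\mathbb E\,\Lambda=O(m/\log m)$.

*Proof.* A set $Z$ spans $O(B^3)<p$ consecutive groups of cuts. Its number of samples is therefore a sum of 100-wise independent indicators with mean $\mu=|Z|/p\ge\sqrt B$. For such a sum, the probability of a deviation of at least $a$ is at most $8((100\mu+100^2)/a^2)^{50}$ [5]. So $Z$ violates the condition with probability $O(B^{-25})$, and $W$ is unlucky with probability $O(B^{-7})$. The possible windows have total length $O(m\log m)$. ∎

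**Lemma 5.4.** *The blocks marked on behalf of a lucky window $W$ have total length $O(|W|/\log m)$.*

*Proof.* Let $W$ have level $j$. By Observation 2.2, the good samples taken in order of direction have increasing positions, with at most one descent. So $O(|W|/z_{j+7})$ gaps violate the condition $x<x'\le x+z_{j+7}$. There are $O(|W|/z_{j+7})$ samples of levels $j+1$ and $j+2$ in $W$. Hence there are $O(|W|/z_{j+7})$ critical gaps.

In each critical gap, we mark at most one initial block, and at most one more for each forward coarse edge $(a,c)$ with direction in the gap. Assign to this edge the cut $x$ at the end of the $z_j$-block of $a$. Forward edges have disjoint spans, so these cuts are distinct.

The cut $x$ is good unless $c-a>z_{j+1}$ or $x$ is within $z_{j+1}$ of an end of $W$. These exceptions account for $O(|W|/z_{j+1})$ edges. The good cuts with directions in a given gap include no sample, so there are fewer than $p\sqrt B$ of them. The total marked length is thus
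$$O\bigl(z_j\,p\sqrt B\,|W|/z_{j+7}+z_j|W|/z_{j+1}\bigr)=O(|W|/\sqrt B).\qquad∎$$

**Observation 5.5.** *Suppose a window of scale $D$ is opened at position $f$, and later one of the same level and scale $D'$ is opened at position $f'$. Then $D'\ge2D$ or $f'\ge f+D$.*

Indeed, otherwise $D'$ would still be served.

Call an integer *$j$-free* if its distance to the nearest position of a stop, over the entire sweep, is between $z_{j+1}/4$ and $z_{j+10}$. Each integer is $j$-free for $O(1)$ values of $j$. We charge windows to free integers, as in the usual packing argument for porous sets.

**Lemma 5.6.** *Let $W$ be an opened lucky window of scale $D$ and level $j\ge1$. Let $W^*$ be $W$ together with the preceding $D$-block. Then $W^*$ contains $\Omega(D)$ $j$-free integers.*

*Proof.* Every integer of $W^*$ is within $33D\le z_{j+10}$ of the stop that opened $W$. It suffices to find disjoint intervals in $W^*$ that contain no stop, each of length at least $z_{j+1}$, with total length $\Omega(D)$. Their middle halves are then $j$-free.

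If (D2) caused the opening, take the $D-1$ integers just before the pointer. Otherwise, a $D$-block $K$ among the first six of $W$ was late at the opening direction $\varphi_0$. If $K$ is not entirely within the chain, take the last block of $W$.

In the remaining case, $K$ contains $N=D/z_{j+1}-1\ge B^7-1$ cuts of level $j+1$, of which at most $N/p+2$ are samples. If $3N/4$ of these cuts had directions greater than $\varphi_0$, then so would at least $0.675N/p$ samples, and $K$ would not be late. Hence at least $N/4$ of the cuts have no direction greater than $\varphi_0$. We show that for all but $o(N)$ such cuts $x$, the block $Y=[x-z_{j+1},x)$ contains no stop.

While the pointer is in $K$, the open level-$j$ window reaches at least as far as $W$ and serves all scales of its level up to $D$. By Observation 5.5, at most $\log B$ further level-$j$ windows are opened during this time.

Suppose $Y$ contains a stop. Take the last one, and let $W'$ be the level-$j$ window on arrival there. Exclude the following cases:

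- this is the last stop of the sweep, or it opens a level-$j$ window ($O(\log B)$ cuts);
- $[x-z_{j+2},x+z_{j+2})\not\subseteq W'$ ($O(B\log B)$ cuts);
- the next stop is at position at least $x+z_{j+2}$ ($O(N/B)$ cuts).

Otherwise, $W'$ is open and settled at this stop and the next. So its top corner moves from $Y$ to $[x,x+z_{j+2})$ between the two. Step 4 never rotates past a coarse edge, so this move is along one coarse edge of $W'$, whose direction is greater than $\varphi_0$. That edge equals $e_{j+1}(x)$, contradicting the choice of $x$. ∎

**Lemma 5.7.** *For every interval $I$, the opened lucky windows that meet $I$ and have length at most $|I|$ have total length $O(|I|)$.*

*Proof.* List those of level $j$ in order of opening, and split the list into maximal runs of increasing scales. The total length of a run is at most twice that of its last window. By Observation 5.5, the intervals $[f,f+D)$ of these last windows are disjoint. Thus the total length at level $j$ is at most a constant times the size of the union of these windows.

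For $j=0$, this is $O(|I|)$. For $j\ge1$, choose a subfamily of the intervals $W^*$ that has the same union and covers no integer more than twice. By Lemma 5.6, the total length at level $j$ is at most a constant times the number of $j$-free integers within distance $2|I|$ of $I$. Summing over $j$ counts each integer $O(1)$ times. ∎

*Proof of Lemma 4.4.* Apply Lemma 5.7 to an interval of length $32m$ containing the chain. It shows that the opened windows have total length $O(m+\Lambda)$. By Lemma 5.4, the marked blocks have total length $O(m/\log m+\Lambda)$.

A slow window was once open together with $M$ windows of higher levels. All of them meet it and are longer. Applying Lemma 5.7 with each opened window as $I$ gives
$$M\sum_{W\text{ slow and lucky}}|W|=O\Bigl(\sum_{W'\text{ opened}}|W'|\Bigr)=O(m+\Lambda).$$
By Lemma 5.2, the running time is $O(m+\Lambda\log m)$. By Lemma 5.3, its expectation is $O(m)$. ∎

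## 6 Proof of Theorem 3.3

Let $r_j=S^{3j}$ and $k=\lfloor\log n/(3\log S)\rfloor-1$. If $k<1$, the claimed bound is linear and follows from the possible output size. So assume $k\ge1$.

Independently for $i=1,\dots,n$, let $\rho_i=r_j$ with probability $1/(8kr_j)$ for each $j\in\{1,\dots,k\}$, and let $\rho_i=0$ otherwise. Put $q_i=(i,\rho_i^2-i^2)$. The points with even indices, in order, and one corner sufficiently far below form a simple polygon. The points with odd indices form another in the same way. A fixed small perturbation of all possible corners gives general position with $O(\log n)$-bit coordinates.

Call $y\in\{1,\dots,n-1\}$ *clear* if $\rho_x^2\le(x-y)(x-y-1)$ for all $x$. Equivalently, $\rho_y=\rho_{y+1}=0$ and the line $q_yq_{y+1}$ is an outer common tangent. The value $r_j$ violates the inequality at no more than $2r_j$ positions, so $y$ is clear with probability at least $3/4$. The tangents of the clear indices are output in increasing order of $y$. We may assume that the algorithm reads both corners just before it outputs a tangent.

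Fix $j\in\{1,\dots,k\}$ and an interval $I$ of $r_{j+1}$ indices. Its *phase* runs from the two reads preceding the first clear output in $I$ to the last clear output in $I$. Consider $x\in I$ such that $y=x-r_j$ lies in $I$ and is clear. The expected number of such $x$ is at least $\frac34(r_{j+1}-r_j)$, and each has $\rho_x\ne r_j$. If $q_x$ is read in the phase before $y$ is output, call that read *$j$-early*. Otherwise, call $x$ a *guess*.

We bound the number of guesses. Fix the random bits used from the start of the phase on. For each of the $2^{O(S)}$ memory states, consider the following experiment. Run the algorithm from that state on the random input, uncovering the values $\rho_i$ as they are read. Suppose it outputs $q_yq_{y+1}$ with $\rho_y$ and $\rho_{y+1}$ uncovered and zero, with $y,y+r_j\in I$, and with $\rho_{y+r_j}$ still covered. Then perform a *test*: uncover $\rho_{y+r_j}$, and halt if it equals $r_j$.

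An experiment survives $G$ tests with probability at most $\exp(-G/(8kr_j))$. The actual phase is an initial part of one of these experiments, and its guesses are survived tests. By the union bound, the expected number of guesses is $O(Skr_j)=O(r_{j+1}/S)$. For large $n$, the expected number of $j$-early reads in $I$ is therefore at least $r_{j+1}/2$. Disjoint intervals $I$ cover at least half of the indices, which gives at least $n/4$ expected $j$-early reads.

At a $j$-early read of $q_x$, the most recent clear output $y'$ satisfies $r_j<x-y'<r_{j+1}$. Hence no read is early for two values of $j$. The expected number of reads is at least $kn/4=\Omega(n\log n/\log S)$. ∎

## 7 Concluding remarks

The proof of Theorem 3.3 applies unchanged to listing the upper hull of the sorted points $q_1,\dots,q_n$ from left to right. So no single sweep in linear time and constant workspace can always be right, although two sweeps together are.

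Theorem 3.1 answers the question of Abrahamsen and Walczak for randomized algorithms. We do not know whether linear time can be achieved deterministically; our best deterministic bound is that of Theorem 3.2. Randomness enters only through Lemma 5.3, so it would suffice to find a polynomial $h$ with $\Lambda=O(m/\log m)$ in linear time and constant workspace. Our algorithm is also far less practical than that of [2], as it relies on random access, packed words, and large constants.

Whether the diameter of a simple polygon can be computed in linear time and constant workspace remains open. The two sweeps do not immediately settle this, because the two ends of the diameter may be found only by sweeps that rotate in opposite senses.

## References

[1] M. Abrahamsen. An optimal algorithm for the separating common tangents of two polygons. SoCG 2015. Corrected version: arXiv:1511.04036.

[2] M. Abrahamsen and B. Walczak. Common tangents of two disjoint polygons in linear time and constant workspace. *ACM Trans. Algorithms* 15(1):12:1–12:21, 2018.

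[3] L. Barba, M. Korman, S. Langerman, K. Sadakane, and R. I. Silveira. Space-time trade-offs for stack-based algorithms. *Algorithmica* 72(4):1097–1129, 2015.

[4] J. Basch, L. J. Guibas, and J. Hershberger. Data structures for mobile data. *J. Algorithms* 31(1):1–28, 1999.

[5] M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994, 276–287.

[6] T. M. Chan and E. Y. Chen. Multi-pass geometric algorithms. *Discrete Comput. Geom.* 37(1):79–102, 2007.

[7] A. A. Melkman. On-line construction of the convex hull of a simple polyline. *Inform. Process. Lett.* 25(1):11–12, 1987.
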